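\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\renewcommand\epsilon{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ms}{\mathcal M_s}
\newcommand{\sH}{\mathsf H}
\newcommand{\E}{\mathbb E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bR}{\mathbf R}
\newcommand{\bw}{\mathbf w}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Empirical entropies at all block lengths]{Large deviations for empirical entropies of $g$-measures at all block lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plug-in estimators of entropy use the frequencies of blocks of length $k$ in a sample of length $n$. For $g$-measures on $q$ letters, Chazottes and Gabrielli proved a large deviation principle for these estimators when $k\to\infty$ and $q^k$ stays well below $n$. We determine the large deviations for every diverging block length. The rate function is an explicit convex envelope, except for the conditional entropy in the window $n\asymp q^k$, where it is given by the pressure of a particle system on butterfly graphs. We deduce necessary and sufficient conditions on $k$ for the rate function of Chazottes and Gabrielli to be the correct one.

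\medskip\noindent{\bf Key words:} block entropy, conditional entropy, large deviations, pressure, de Bruijn graph.
\end{abstract}

\maketitle

\section{Introduction}

The entropy of a source on $q$ letters can be estimated from a sample $x_1^n$ by counting its blocks of length $k$. One computes the entropy $\hat H_k$ of their frequencies and uses either $\hat H_k/k$ or the increment $\hat h_k=\hat H_k-\hat H_{k-1}$. Long blocks capture more of the memory of the source, but the sample contains fewer copies of each. For an ergodic source of entropy $h$, consistency is lost around $k=(\log n)/h$; see Ornstein and Weiss \cite{OW}, Shields \cite{S} and D\k{e}bowski \cite{D}.

Fluctuations have been studied for shorter blocks. Gabrielli, Galves and Guiol \cite{GGG} proved a central limit theorem. Chazottes and Gabrielli \cite{CG} proved that, for any $g$-measure, both estimators satisfy a large deviation principle (LDP) with the same rate function $\bI$, provided $k\to\infty$ and
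\begin{equation}\label{old}
k\le(1-\epsilon)\frac{\log n}{\log q}.
\end{equation}
They observed that their proof only needs $q^k(\log n)^2=o(n)$. Later work has given concentration inequalities for plug-in estimators \cite{CM,SF} and full LDPs for estimators based on return times \cite{CR}. We know of no LDP for $\hat H_k/k$ or $\hat h_k$ beyond the range of \cite{CG}. That range leaves out part of the region of consistency whenever $h<\log q$.

Here we remove the growth condition. We show that the large deviations depend on the block length only through the limits of $(\log n)/k$ and $n/q^{k-1}$, and we find the rate functions for all values of these limits. When $q^k\gg n$ the two estimators have different rate functions, both obtained from $\bI$ by taking a convex envelope. When $q^k\asymp n$ a one-parameter family of rate functions appears for $\hat h_k$. The results hold jointly with the empirical process, so they also cover the relative entropies considered in \cite{CG}.

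The proof in \cite{CG} uses the fact that the number of types is subexponential in $n$, which is not available here. We separate instead the frequent blocks of the sample from the rare ones. The underlying devices, greedy packing by blocks and coding with a dictionary, come from \cite{OW,S}. We also encode a word by the successive exits from each vertex of the de Bruijn graph, as in the classical enumeration of Eulerian circuits \cite{AB}. In the window $q^k\asymp n$ we tile this graph by butterflies. These are finite pieces of the lamplighter graph, which Grigorchuk, Leemann and Nagnibeda \cite{GLN} identified as its local limit.

Section \ref{setup} fixes the notation. The results are stated in Section \ref{main} and discussed in Section \ref{comments}. Section \ref{tools} lists the combinatorial lemmas. We derive the results from them in Section \ref{proofs} and prove the lemmas in Section \ref{app}.

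\section{Preliminary definitions and notation}\label{setup}

\subsection{Pressure and $g$-measures}
Let $A$ be an alphabet with $q\ge2$ letters and put $L=\log q$. Let $\Ms$ be the compact convex set of probability measures on $A^{\mathbb N}$ invariant under the shift $T$. The entropy $h(\nu)$ is affine and upper semicontinuous on $\Ms$. It equals $L$ only at the uniform Bernoulli measure $\rho_0$. Throughout, $\psi$ is a continuous function on $A^{\mathbb N}$. We write $\nu(\psi)$ for its integral, $\bar\psi=\rho_0(\psi)$, and $P(\psi)=\max_\nu\{\nu(\psi)+h(\nu)\}$ for its pressure \cite{W}.

The empirical process $\pi_x$ of a finite word $x$ is the invariant measure on the orbit of $xxx\cdots$. Put $S\psi(x)=|x|\,\pi_x(\psi)$. Then
\begin{equation}\label{press}
\sum_{y\in A^N}e^{S\psi(y)}=e^{NP(\psi)+o(N)}.
\end{equation}
If a word of length at most $n$ is cut into $o(n)$ pieces, its value of $S\psi$ is the sum of those of the pieces up to $o(n)$, by uniform continuity. We use this without further mention.

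Let $g>0$ be continuous with $\sum_{a\in A}g(ay)=1$ for all $y$, and let $\phi=\log g$. We fix a $g$-measure $\rho$, that is, $\rho\in\Ms$ with $\rho([x_1^n])=\int\prod_{j=1}^ng(x_j^ny)\,d\rho(y)$ for all words $x_1^n$. It need not be unique or ergodic. Uniformly in $x\in A^n$,
\begin{equation}\label{gibbs}
\rho([x])=e^{S\phi(x)+o(n)}.
\end{equation}
The relative entropy of $\nu\in\Ms$ is $h(\nu|\rho)=-\nu(\phi)-h(\nu)$.

We call a Markov measure of finite order \emph{positive} if all its transition probabilities are positive. We shall use the following standard fact.

\smallskip\noindent
(A) \emph{If $0\le u\le h(\nu)$, then $\nu$ is a limit of invariant measures of entropy $u$, and also of positive Markov measures whose entropies tend to $u$.}

\smallskip\noindent
For the first assertion, mix $\nu$ with periodic measures converging to $\nu$. For the second, mix further with a small multiple of $\rho_0$ and take Markov approximations.

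By (A), the rate function of \cite{CG} can be written
\begin{equation}\label{I}
\bI(u)=\inf\{h(\nu|\rho):h(\nu)=u\}=-u-\max\{\nu(\phi):h(\nu)\ge u\},\quad 0\le u\le L.
\end{equation}
It is convex and continuous on $[0,L]$, and is set to $+\infty$ elsewhere. Its end values are $\bI(0)=-\max_\nu\nu(\phi)$ and $\bI(L)=-\bar\phi-L$. Its Legendre transform is denoted by $\bR$.

\subsection{Empirical entropies}
Words $x\in A^n$ are read cyclically. Let $N_x(w)=n\pi_x([w])$ be the number of occurrences of $w$ in $x$. Define
\[
\hat H_k(x)=-\sum_{w\in A^k}\pi_x([w])\log\pi_x([w]),\qquad
\hat D_k(x)=\sum_{w\in A^k}\pi_x([w])\log\frac{\pi_x([w])}{\rho([w])},
\]
and $\hat h_k=\hat H_k-\hat H_{k-1}$, $\hat\Delta_k=\hat D_k-\hat D_{k-1}$. Since $\pi_x$ is invariant, $\hat h_k$ and $\hat H_k/k$ are nonincreasing in $k$, and
\begin{equation}\label{apriori}
0\le\hat h_k\le\hat H_k/k\le\min\{L,(\log n)/k\}.
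\end{equation}

The \emph{context} of position $i$ is $c_i=x_{i-k+1}^{i-1}\in A^{k-1}$. For $B\subset[1,n]$, the \emph{$B$-stack} at $c\in A^{k-1}$ is the word listing, in order, the letters $x_i$ with $i\in B$ and $c_i=c$. For a word $\omega$ containing $n_a$ copies of each letter $a$, put $\sH(\omega)=\sum_an_a\log(|\omega|/n_a)$. For a family of stacks, $\sH$ and $|\cdot|$ denote the sums over the family. We write $\sH_B(x)$ for the value of $\sH$ on the $B$-stacks, so that
\[
n\hat h_k(x)=\sH_{[1,n]}(x).
\]
Finally, $x_B$ is the word formed by the letters of $x$ in $B$.

\subsection{Block lengths}
We let $n\to\infty$ through an infinite set of integers and assume that $k=k(n)\to\infty$ and
\begin{equation}\label{regime}
\min\Big\{L,\frac{\log n}{k}\Big\}\to\theta\in[0,L],\qquad \frac{n}{q^{k-1}}\to\lambda\in[0,\infty].
\end{equation}
Any diverging sequence of block lengths satisfies \eqref{regime} along a subsequence. If $\theta<L$ then $\lambda=0$, while \eqref{old} implies $\lambda=\infty$. If $\theta=0$, both estimators tend to $0$ uniformly by \eqref{apriori}, and the LDP is trivial. Otherwise $k=O(\log n)$.

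\subsection{Butterflies}
The \emph{butterfly} of height $r$ has vertices $(j,z)$, where $0\le j\le r$ is the level and $z\in A^r$. For $j<r$, the letter $a$ leads from $(j,z)$ to $(j+1,z_2^ra)$. Vertices of level $0$ are \emph{inputs} and those of level $r$ are \emph{outputs}. An input $u$ and an output $v$ are joined by exactly one path, which passes through $u_{j+1}^rv_1^j$ at level $j$.

A \emph{configuration} $\omega$ places a stack, possibly empty, at each vertex of level less than $r$, subject to a balance condition: at each vertex of levels $1,\dots,r-1$, the length of the stack equals the number of letters in the stacks of the preceding level that lead to this vertex. On the domain $\mathcal D=\{(\tau,\mu):\tau>0,\ \mu>(1-\tau)_+L\}$ define
\begin{equation}\label{defp}
Z_r(\tau,\mu)=\sum_\omega e^{-\tau\sH(\omega)-\mu|\omega|},\qquad
p(\tau,\mu)=\lim_{r\to\infty}\frac{\log Z_r(\tau,\mu)}{rq^r}.
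\end{equation}
The limit exists by Lemma \ref{lemp}. It depends on the source only through $q$.

\section{Main results}\label{main}

All LDPs have speed $n$ and refer to a sample distributed according to $\rho$. Put $J_\theta=\min_{[\theta,L]}\bI$. For $b\in\{0,\theta\}$ and $u\in[0,\theta]$ let
\[
\bI_{\theta,b}(u)=\min\big\{a\bI(u')+(1-a)J_\theta:\ a\in[0,1],\ u'\in[0,\theta],\ au'+(1-a)b=u\big\},
\]
and let $\bI_{\theta,b}=+\infty$ outside $[0,\theta]$. This is the lower convex envelope of the graph of $\bI$ over $[0,\theta]$ and the point $(b,J_\theta)$. For $0<\lambda<\infty$ let
\[
\bR_\lambda(t)=\begin{cases}
\bR(t),&t\ge0,\\[1mm]
\displaystyle\inf_{\mu>\bR(t)}\big\{\mu+\lambda^{-1}p(-t,\mu-\bar\phi)\big\},&t<0.
\end{cases}
\]

\begin{theorem}[Large deviations at all block lengths]\label{thm1}
Let $\rho$ be any $g$-measure and assume \eqref{regime} with $\theta>0$.
\begin{enumerate}
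\item $\hat H_k/k$ satisfies the LDP with rate function $\bI_{\theta,\theta}$.
\item $\hat h_k$ satisfies the LDP with rate function
\[
\begin{cases}
\bI&\text{if }\lambda=\infty,\\
u\mapsto\sup_{t\in\mathbb R}\{tu-\bR_\lambda(t)\}&\text{if }0<\lambda<\infty,\\
\bI_{\theta,0}&\text{if }\lambda=0.
\end{cases}
\]
\end{enumerate}
\end{theorem}

The next theorem gives the exact range in which the conclusion of \cite[Theorem 3.1]{CG} holds.

\begin{theorem}[Sharp growth conditions]\label{thm2}
Let $k(n)\to\infty$ be arbitrary.
\begin{enumerate}
\item $\hat H_k/k$ satisfies the LDP with rate function $\bI$ if and only if
\begin{equation}\label{sharp}
\limsup_{n\to\infty}\frac{k(n)\log q}{\log n}\le1.
\end{equation}
\item If $\bI(L)\ge\bI(0)$, the same holds for $\hat h_k$.
\item If $\bI(L)<\bI(0)$, then $\hat h_k$ satisfies the LDP with rate function $\bI$ if and only if $q^{k(n)}=o(n)$.
\end{enumerate}
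\end{theorem}

Both theorems follow from a joint LDP with the empirical process. Define
\begin{align*}
R_\theta(\psi,t)&=\max\big\{\nu(\psi)+(1+t)u:\ \nu\in\Ms,\ 0\le u\le\min(h(\nu),\theta)\big\},\\
Q_\theta(\psi)&=\max\big\{\nu(\psi)+h(\nu):\ \nu\in\Ms,\ h(\nu)\ge\theta\big\},
\end{align*}
and $R=R_L$. Thus $R(\psi,t)=(1+t)P(\psi/(1+t))$ for $t>-1$, and $R(\psi,t)=\max_\nu\nu(\psi)$ for $t\le-1$. Note that $R(\psi,t)\ge\bar\psi+(1+t)_+L$. Put
\begin{align*}
\Lambda^H(\psi,t)&=\max\{R_\theta(\psi,t),\,Q_\theta(\psi)+t\theta\},\\
\Lambda^h(\psi,t)&=\begin{cases}
\max\{R_\theta(\psi,t),\,Q_\theta(\psi)\}&\text{if }\lambda=0,\\
\displaystyle\inf_{\mu>R(\psi,t)}\big\{\mu+\lambda^{-1}p(-t,\mu-\bar\psi)\big\}&\text{if }0<\lambda<\infty,\ t<0,\\
R(\psi,t)&\text{otherwise.}
\end{cases}
\end{align*}

\begin{theorem}[Joint large deviations]\label{thm3}
Assume \eqref{regime} with $\theta>0$. Let $(Y,\Lambda)$ be $(\hat H_k/k,\Lambda^H)$ or $(\hat h_k,\Lambda^h)$. For all continuous $\psi$ and all real $t$,
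\begin{equation}\label{scgf}
\lim\frac1n\log\sum_{x\in A^n}e^{S\psi(x)+tnY(x)}=\Lambda(\psi,t).
\end{equation}
The pair $(\pi_x,Y(x))$ satisfies the LDP on $\Ms\times[0,L]$ with rate function
\[
\mathcal I(\nu,u)=\sup_{\psi,t}\{\nu(\psi)+tu-\Lambda(\phi+\psi,t)\}.
\]
\end{theorem}

\begin{corollary}[Relative entropies]\label{cor}
Under the same assumptions, $\hat D_k/k$ and $\hat\Delta_k$ satisfy the LDP. Their rate functions are the Legendre transforms of $t\mapsto\Lambda^H((1-t)\phi,-t)$ and $t\mapsto\Lambda^h((1-t)\phi,-t)$ respectively.
\end{corollary}

\section{Comments on the results}\label{comments}

{\bf The two phases.} When $\lambda=0$, an optimal sample consists of two parts. In the first, the entropy is at most $\theta$, blocks are repeated, and both estimators read the entropy correctly. In the second, the entropy is at least $\theta$ and almost no block is repeated. There $\hat H_k/k$ reads $\theta$ and $\hat h_k$ reads $0$, at a cost of $J_\theta$ per letter. So $\hat h_k$ can be made small by making the sample more random. This is cheaper than making it deterministic when $J_\theta<\bI(0)$, which explains the two cases in Theorem \ref{thm2}.

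\medskip
{\bf The uniform source.} For $\rho=\rho_0$ we have $\bI(u)=L-u$ and $J_\theta=0$. For $\theta<L$ and $0\le u\le\theta$,
\[
\bI_{\theta,\theta}(u)=L\Big(1-\frac u\theta\Big),\qquad \bI_{\theta,0}(u)=\frac{L-\theta}{\theta}\,u.
\]
The first is decreasing and the second is increasing.

\medskip
{\bf The critical window.} We have no closed formula for $p$. Lemma \ref{lemp} shows, however, that $\bR_\lambda$ interpolates between the two explicit cases: it tends to $\bR$ as $\lambda\to\infty$ and to $\max\{\bR,-\bI(L)\}$ as $\lambda\to0$.

The dependence on $\lambda$ cannot be removed. If $\bI(L)<\bI(0)$, the proof of Theorem \ref{thm2} gives $\bR_\lambda(-1)>\bR(-1)$. As $\bR_\lambda(-1)$ is a concave nondecreasing function of $1/\lambda$, it is strictly monotone for large $\lambda$. Hence for $k=\lfloor\log_qn\rfloor-c$, with $c$ a large integer, $\hat h_k$ satisfies no LDP along the full sequence of integers. This is why we allow subsequences in \eqref{regime}.

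\medskip
{\bf Other sources.} Theorems \ref{thm1}--\ref{thm3} use only \eqref{gibbs}. They therefore hold for all weak Gibbs measures of continuous potentials on the full shift.

\section{Combinatorial tools}\label{tools}

From now on $\theta>0$. The lemmas of this section are proved in Section \ref{app}. We write $H$ for Shannon entropy and $\eta$ for the binary entropy function. Error terms are uniform in the words, sets and lists concerned.

\begin{lemma}\label{split}
Split the $N$ letters of a family of stacks $\omega$ into two classes, giving families $\omega'$ and $\omega''$, and let $N''=|\omega''|$. Then
\[
\sH(\omega')+\sH(\omega'')\le\sH(\omega)\le\sH(\omega')+N\eta(N''/N)+LN''.
\]
\end{lemma}

\begin{lemma}\label{few}
Let $W\subset[1,n]$ and $\mathcal X\subset A^n$. Suppose that all words of $\mathcal X$ have the same context $c_1$, and either the same letters in $W$ or the same $W$-stacks. Suppose also that each uses at most $D=o(n)$ distinct contexts outside $W$. Then
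\begin{equation}\label{kraft}
\sum_{x\in\mathcal X}e^{-\sH_{W^c}(x)}\le e^{o(n)},
\end{equation}
and for $\tau>0$,
\begin{equation}\label{holder}
\sum_{x\in\mathcal X}e^{S\psi(x_{W^c})-\tau\sH_{W^c}(x)}\le e^{|W^c|R(\psi,-\tau)+o(n)}.
\end{equation}
\end{lemma}

For a list $\bw=(w_1,\dots,w_m)$ of words of length $\kappa$, let $\alpha_\bw$ be its empirical distribution and $S\psi(\bw)=\sum_jS\psi(w_j)$. The list is \emph{frequent} if it contains at most $n/k^2$ distinct words. It is \emph{rare} if no word appears in it more than $k^2$ times.

\begin{lemma}\label{lists}
Let $\kappa\sim k$, $m\le n/\kappa$ and $t\in\mathbb R$. Summing over lists with $m$ entries,
\begin{align}
\sum_{\bw\ \mathrm{frequent}}e^{S\psi(\bw)+tmH(\alpha_\bw)}&\le e^{m\kappa R_\theta(\psi,t)+o(n)},\label{freq}\\
\sum_{\bw\ \mathrm{rare}}e^{S\psi(\bw)}&\le e^{m\kappa Q_\theta(\psi)+o(n)}.\label{rare}
\end{align}
\end{lemma}

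The \emph{$\kappa$-cover} of a set $E\subset[\kappa,n]$ is built by repeatedly taking the largest uncovered $i\in E$ and adding the window $(i-\kappa,i]$. Its windows are disjoint, cover $E$, and end at points of $E$. When $\kappa\to\infty$ there are only $e^{o(n)}$ possible families of windows.

The next lemma says that all of the conditional entropy is carried by frequent blocks slightly shorter than $k$.

\begin{lemma}\label{carry}
Let $\kappa=k-\lfloor\sqrt k\rfloor$ and $E=\{i\in[\kappa,n]:N_x(x_{i-\kappa+1}^i)\ge k^2\}$. Let $\bw$ list the $m$ words read in the windows of the $\kappa$-cover of $E$. Then $\bw$ is frequent and
\[
n\hat h_k(x)\le mH(\alpha_\bw)+o(n).
\]
\end{lemma}

Part (a) of the following lemma is a simple case of the consistency results of \cite{OW,S}.

\begin{lemma}\label{markov}
Let $y$ be a sample of length $N\le n$, $N\asymp n$, from a positive Markov measure $\nu$. The following hold in probability.
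\begin{enumerate}
\item[(a)] If $h(\nu)<\theta$, then $\hat h_k(y)$ and $\hat H_k(y)/k$ tend to $h(\nu)$. All but $o(n)$ positions have their context in a fixed set $V$ of size $o(n)$.
\item[(b)] If $h(\nu)>\theta$, or if $\nu=\rho_0$ and $\lambda=0$, then all but $o(n)$ positions have a context that is used only once, and $\hat H_k(y)/k\to\theta$.
\end{enumerate}
\end{lemma}

The remaining lemmas concern the critical window.

\begin{lemma}\label{lemp}
On $\mathcal D$, the sum $\zeta(\tau,\mu)$ of $e^{-\tau\sH(\omega)-\mu|\omega|}$ over all single stacks $\omega$ is finite. The limit in \eqref{defp} exists and equals the infimum over $r$. The function $p$ is finite, nonnegative, convex and nonincreasing in $\mu$. It vanishes exactly when $\mu\ge L$.
\end{lemma}

The de Bruijn graph on $A^\kappa$ has an edge from $z$ to $z_2^\kappa a$ for each letter $a$. For $w\in A^{\kappa-r}$, the map $(j,z)\mapsto z_1^{r-j}\,w\,z_{r-j+1}^r$ sends the butterfly of height $r$ into this graph and respects the edges. The image of levels $0,\dots,r-1$ is the \emph{tile} of $w$. The $q$ predecessors of a vertex of level $j\ge1$ all lie in level $j-1$. In particular, for $\kappa=k-1$, the stacks of a cyclic word form a configuration on each tile.

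\begin{lemma}\label{tile}
Fix $r$ and $\epsilon>0$. For large $\kappa$ there is $\mathcal C\subset A^{\kappa-r}$ such that the $|\mathcal C|rq^r$ vertices of the tiles of $\mathcal C$ are distinct and number at least $(1-\epsilon)q^\kappa$.
\end{lemma}

To a subgradient $-(\chi,\ell)$ of $p$ at $(\tau,\mu)\in\mathcal D$ associate the triple
\begin{equation}\label{triple}
(\ell,\chi,\sigma),\qquad\sigma=p(\tau,\mu)+\tau\chi+\mu\ell.
\end{equation}
Let $\mathcal B$ be the closed convex hull of the triples coming from points where $p$ is differentiable. Every subgradient is a convex combination of limits of gradients \cite[Theorem 25.6]{R}, so $\mathcal B$ contains all triples \eqref{triple}. Taking $\mu>L$ gives $(0,0,0)\in\mathcal B$.

\begin{lemma}\label{build}
Let $(\ell,\chi,\sigma)\in\mathcal B$ and $\epsilon>0$. There is $M$ such that, for all large $k$, there is a set $\mathcal Y$ of words of a common length $n'$ with
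\[
|n'-\ell q^{k-1}|\le\epsilon q^{k-1},\qquad\log|\mathcal Y|\ge(\sigma-\epsilon)q^{k-1},
\]
and with the following property. Each $y\in\mathcal Y$ has a set $B$ of positions in which no context is used more than $M$ times, such that
\[
n'-|B|\le\epsilon q^{k-1},\qquad|\sH_B(y)-\chi q^{k-1}|\le\epsilon q^{k-1}.
\]
\end{lemma}

\section{Proofs of the main results}\label{proofs}

We first prove Theorem \ref{thm3}. Write $\mathcal Z$ for the sum in \eqref{scgf}. We need two standard facts. By \eqref{press} and Jensen's inequality, every probability $\alpha$ on $A^\kappa$ satisfies
\begin{equation}\label{jensen}
H(\alpha)+\sum_w\alpha(w)S\psi(w)\le\kappa P(\psi)+o(\kappa).
\end{equation}
Next, the function $\nu(\psi)+h(\nu)+\beta(h(\nu)-\theta)$ is affine in each of $\nu$ and $\beta$, and upper semicontinuous on the compact set $\Ms$. The minimax theorem \cite{Si} therefore gives, for $t\ge0$,
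\begin{align}
\inf_{\beta\ge0}\{R(\psi,\beta)-\beta\theta\}&=Q_\theta(\psi),\label{mm1}\\
\inf_{0\le\beta\le t}\{R(\psi,\beta)+(t-\beta)\theta\}&=\max_\nu\{\nu(\psi)+h(\nu)+t\min(h(\nu),\theta)\}\le\Lambda^H(\psi,t).\label{mm2}
\end{align}

\subsection{Upper bound for the block entropy}

\emph{The case $t\ge0$.} Let $0\le\beta\le t$ and $\psi'=\psi/(1+\beta)$. Applying \eqref{jensen} to the $k$-marginal of $\pi_x$ gives $nY\le nP(\psi')-S\psi'(x)+o(n)$. Also $Y\le\theta+o(1)$. Hence
\[
S\psi(x)+tnY\le S\psi'(x)+\beta nP(\psi')+(t-\beta)\theta n+o(n).
\]
Summing over $x$ and using \eqref{press} and \eqref{mm2}, we get $\log\mathcal Z\le n\Lambda^H(\psi,t)+o(n)$.

\smallskip
\emph{The case $t<0$.} Cut $x$ into $m_0=\lfloor n/k\rfloor$ consecutive $k$-blocks $w_j$ and a remainder. The average of $\sum_j\log(n/N_x(w_j))$ over the cyclic shifts of $x$ is $m_0\hat H_k$. At the cost of a factor $n$ in $\mathcal Z$, we may thus keep only the words for which this sum is at most $nY$.

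The blocks with $N_x(w_j)\ge k^2$ form a frequent list $\bw$, with $m$ entries. The others form a rare list $\bw'$, with $m'$ entries. Since cross entropy dominates entropy, and $\log(n/k^2)\ge k\theta-o(k)$,
\[
nY\ge mH(\alpha_\bw)+m'k\theta-o(n).
\]
The word is determined by the two lists, their interleaving and the remainder. The last two allow at most $2^{m_0}q^k=e^{o(n)}$ choices. By Lemma \ref{lists},
\[
\log\mathcal Z\le\max_{m+m'=m_0}\big\{mkR_\theta(\psi,t)+m'k(Q_\theta(\psi)+t\theta)\big\}+o(n)\le n\Lambda^H(\psi,t)+o(n).
\]

\subsection{Upper bound for the conditional entropy}

\emph{The case $t\ge0$.} If $\theta=L$, then $\Lambda^h(\psi,t)=R(\psi,t)=\Lambda^H(\psi,t)$, and the bound follows from $\hat h_k\le\hat H_k/k$. If $\theta<L$, let $W$ be the union of the windows of Lemma \ref{carry}. Fix the windows, sum over their contents using \eqref{freq}, and sum over the other letters using \eqref{press}. This gives
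\[
\log\mathcal Z\le\max_W\big\{|W|R_\theta(\psi,t)+|W^c|P(\psi)\big\}+o(n).
\]
An equilibrium state of $\psi$ has entropy either at most $\theta$ or at least $\theta$. So $P(\psi)\le\max\{R_\theta(\psi,t),Q_\theta(\psi)\}$, and the bound follows.

\smallskip
In the remaining cases $t=-\tau<0$. We abbreviate $R=R(\psi,-\tau)$, and we fix $c_1$ at the cost of a factor $q^{k-1}=e^{o(n)}$.

\smallskip
\emph{The case $\lambda=\infty$.} Apply \eqref{holder} with $W=\emptyset$ and $D=q^{k-1}$.

\smallskip
\emph{The case $\lambda=0$.} Let $W$ be the union of the windows in the $k$-cover of the set $\{i\ge k:N_x(c_i)<k^2\}$. The words read in these windows form a rare list. At most $k+n/k^2$ contexts are used outside $W$, and $n\hat h_k\ge\sH_{W^c}$ by Lemma \ref{split}. Fix the windows and their contents and apply \eqref{holder}. Then sum over the contents using \eqref{rare}. We obtain
\[
\log\mathcal Z\le\max_W\big\{|W|Q_\theta(\psi)+|W^c|R\big\}+o(n).
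\]
Let $(\nu,u)$ attain the maximum defining $R$. If $u\le\theta$, then $R\le R_\theta(\psi,-\tau)$. Otherwise $h(\nu)>\theta$ and $R\le\nu(\psi)+h(\nu)\le Q_\theta(\psi)$. This proves the bound.

\smallskip
\emph{The case $0<\lambda<\infty$.} Call $c\in A^{k-1}$ \emph{good} if $|\pi_c(\psi)-\bar\psi|\le\delta_k$. By the law of large numbers we can let $\delta_k\to0$ so slowly that only $o(q^k)=o(n)$ contexts are bad. Let $W$ be the union of $[1,k)$ and the windows in the $k$-cover of $\{i\ge k:c_i\text{ is good}\}$. Then
\[
S\psi(x)=|W|\bar\psi+S\psi(x_{W^c})+o(n),\qquad n\hat h_k\ge\sH_W+\sH_{W^c},
\]
and only bad contexts are used outside $W$.

Let $\mu>R$ and $\mu'=\mu-\bar\psi$, so that $(\tau,\mu')\in\mathcal D$. By \eqref{holder}, the words with a given $W$ and a given family $\omega$ of $W$-stacks contribute at most
\[
e^{|W|\bar\psi-\tau\sH(\omega)+|W^c|R+o(n)}\le e^{n\mu+o(n)}\,e^{-\tau\sH(\omega)-\mu'|\omega|}
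\]
to $\mathcal Z$. Fix $r$ and $\epsilon$, and tile $A^{k-1}$ by Lemma \ref{tile}. At a good context, the $W$-stack is the whole stack of $x$. Hence $\omega$ is a configuration on each tile that contains no bad context. These tiles cover all but $(\epsilon+o(1))q^{k-1}$ vertices. Summing over configurations on these tiles, and over arbitrary stacks elsewhere, gives
\[
\limsup\frac1n\log\mathcal Z\le\mu+\frac1\lambda\Big(\frac{\log Z_r(\tau,\mu')}{rq^r}+\epsilon\log\zeta(\tau,\mu')\Big).
\]
Now let $\epsilon\to0$ and $r\to\infty$, and take the infimum over $\mu$.

\subsection{Lower bounds}

Call $(\nu,u,\sigma)$ \emph{attainable} if every neighbourhood $O$ of $(\nu,u)$ satisfies
\[
\liminf\frac1n\log\#\{x\in A^n:(\pi_x,Y(x))\in O\}\ge\sigma.
\]
The attainable triples form a closed set. In each regime we shall find a convex set $\cK$ of attainable triples such that, for all $\psi$ and $t$,
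\begin{equation}\label{support}
\sup_{(\nu,u,\sigma)\in\cK}\{\nu(\psi)+tu+\sigma\}\ge\Lambda(\psi,t).
\end{equation}

Consider the convex sets
\[
\cK_1=\{(\nu,u,u):0\le u\le\min(h(\nu),\theta)\},\qquad
\cK_2=\{(\nu,b,h(\nu)):h(\nu)\ge\theta\},
\]
where $b=\theta$ for $Y=\hat H_k/k$ and $b=0$ for $Y=\hat h_k$. By (A), the triples $(\nu,h(\nu),h(\nu))$ with $\nu$ positive Markov and $h(\nu)<\theta$ are dense in $\cK_1$. They are attainable by Lemma \ref{markov}(a), the ergodic theorem and the Shannon--McMillan theorem. So we can take $\cK=\cK_1$ when $Y=\hat H_k/k$ and $\theta=L$, and when $Y=\hat h_k$ and $\lambda=\infty$.

In the other regimes we use concatenations $x=yy'$ of length $n$. Suppose that all but $o(n)$ positions of $y$ have their context in a set $V$ of size $o(n)$. Suppose that $B$ contains all but at most $\epsilon n$ positions of $y'$, where $\epsilon<1/2$, and that no context is used more than $M$ times in $B$, with $M$ fixed. Then
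\begin{equation}\label{glue}
\big|n\hat h_k(x)-|y|\hat h_k(y)-\sH_B(y')\big|\le n(\eta(\epsilon)+L\epsilon)+o(n).
\end{equation}
To see this, discard the first $k-1$ positions of both words, the positions of $y$ with context outside $V$, the positions of $y'$ outside $B$, and the at most $M|V|$ positions of $B$ with context in $V$. The two remaining sets of positions share no context, so their values of $\sH$ add. Lemma \ref{split} bounds the effect of the discarded positions.

\smallskip
\emph{The case $\lambda=0$.} Let $\cK$ be the convex hull of $\cK_1\cup\cK_2$. Then \eqref{support} is an equality. Take $0<a<1$ and samples $y,y'$ of lengths $\lfloor an\rfloor$ and $n-\lfloor an\rfloor$, from measures $\nu$ and $\nu'$ as in parts (a) and (b) of Lemma \ref{markov} respectively. In probability, $\pi_x\to a\nu+(1-a)\nu'$. Applying \eqref{glue} with $M=1$, so that $\sH_B(y')=0$, gives $\hat h_k(x)\to ah(\nu)$. The entropy of a mixture of two distributions is within $\log2$ of their average entropy, so $\hat H_k(x)/k\to ah(\nu)+(1-a)\theta$. By the Shannon--McMillan theorem,
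\[
a\,(\nu,h(\nu),h(\nu))+(1-a)(\nu',b,h(\nu'))
\]
is attainable. These triples are dense in $\cK$ by (A). Here, if $\theta<L$, one first mixes the measure in $\cK_2$ with $\rho_0$ to raise its entropy above $\theta$.

\smallskip
\emph{The case $Y=\hat h_k$, $0<\lambda<\infty$.} Let $\cK$ be the convex set of triples
\begin{equation}\label{Kcrit}
\Big(1-\frac\ell\lambda\Big)(\nu,u,u)+\frac1\lambda(\ell\rho_0,\chi,\sigma),
\qquad(\nu,u,u)\in\cK_1,\quad(\ell,\chi,\sigma)\in\mathcal B,\quad\ell\le\lambda.
\end{equation}
To prove attainability we may assume that $\ell<\lambda$, since $(0,0,0)\in\mathcal B$, and that $\nu$ is positive Markov with $u=h(\nu)<L$. Take $y'$ in the set $\mathcal Y$ of Lemma \ref{build}, and let $y$ be a typical $\nu$-sample of length $n-n'$.

For any fixed $\psi$, only $o(n)$ positions of $B$ have a bad context, because each context is used at most $M$ times. Since $S\psi(y')=\sum_i\pi_{c_i}(\psi)+o(n)$, it follows that
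\[
|S\psi(y')-n'\bar\psi|\le2\|\psi\|_\infty\,\epsilon q^{k-1}+o(n).
\]
This estimate controls $\pi_x$, and \eqref{glue} controls $\hat h_k(x)$. There are at least $|\mathcal Y|e^{(n-n')u-o(n)}$ such words $x$. Letting $\epsilon\to0$ shows that \eqref{Kcrit} is attainable.

For $t\ge0$, \eqref{support} follows from $\cK_1\subset\cK$. For $t=-\tau<0$, put $R=R(\psi,-\tau)$ and
\[
f(\mu)=\mu+\lambda^{-1}p(\tau,\mu-\bar\psi),\qquad\mu>R.
\]
Suppose that $-(\chi,\ell)$ is a subgradient of $p$ at $(\tau,\mu-\bar\psi)$ with $\ell\le\lambda$. Using the associated triple \eqref{triple}, and optimizing over $\cK_1$, we see that the left side of \eqref{support} is at least
\[
\Big(1-\frac\ell\lambda\Big)R+\frac{\ell\bar\psi-\tau\chi+\sigma}\lambda
=f(\mu)-\Big(1-\frac\ell\lambda\Big)(\mu-R).
\]
The function $f$ is convex and tends to infinity as $\mu\to\infty$. If it has a minimum, then at that point there is a subgradient with $\ell=\lambda$ \cite[Theorem 23.9]{R}. Otherwise $f$ is increasing, all these subgradients have $0\le\ell\le\lambda$, and we let $\mu\downarrow R$. In both cases we obtain $\inf f$, which is \eqref{support}.

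\subsection{End of the proof of Theorem \ref{thm3}}
Attainability shows that $\liminf n^{-1}\log\mathcal Z$ is at least the left side of \eqref{support}. Together with the upper bounds, this proves \eqref{scgf} and equality in \eqref{support}.

The function $\Sigma(\nu,u)=\sup\{\sigma:(\nu,u,\sigma)\in\overline\cK\}$ is concave, upper semicontinuous and at most $L$. By the Fenchel--Moreau theorem \cite[Lemma 4.5.8]{DZ}, equality in \eqref{support} means that $\mathcal I(\nu,u)=-\nu(\phi)-\Sigma(\nu,u)$. The large deviation lower bound now follows from attainability and \eqref{gibbs}. The upper bound follows from \eqref{scgf}, \eqref{gibbs} and the exponential Chebyshev inequality, since the state space is compact \cite[Theorem 4.5.3]{DZ}. \qed

\subsection{Proof of Theorem \ref{thm1}}
By contraction, $Y$ satisfies the LDP with a convex rate function. By Varadhan's lemma, its Legendre transform is $t\mapsto\Lambda(\phi,t)$. From \eqref{I},
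\[
R_\theta(\phi,t)=\max_{0\le u\le\theta}\{tu-\bI(u)\},\qquad Q_\theta(\phi)=-J_\theta.
\]
Thus $R(\phi,\cdot)=\bR$, and $\max\{R_\theta(\phi,t),Q_\theta(\phi)+tb\}$ is the Legendre transform of $\bI_{\theta,b}$. This identifies the rate function in each case. \qed

\subsection{Proof of Theorem \ref{thm2}}
The LDP with rate function $\bI$ holds if and only if it holds along every subsequence satisfying \eqref{regime}. If $\theta<L$ it fails for both estimators by \eqref{apriori}, because $\bI$ is finite on $(\theta,L]$. Let $\theta=L$. Since $\bI_{L,L}=\bI$, part (1) follows.

For $\hat h_k$ the rate function is $\bI$ when $\lambda=\infty$. Let $\lambda<\infty$. By Lemma \ref{lemp}, $p(\tau,\mu-\bar\phi)$ vanishes exactly when $\mu\ge-\bI(L)$. Hence
\[
\bR\le\Lambda^h(\phi,\cdot)\le\max\{\bR,-\bI(L)\},
\]
with equality on the right if $\lambda=0$. Moreover $\min\bR=\bR(-1)=-\bI(0)$. If $\bI(L)\ge\bI(0)$, it follows that $\Lambda^h(\phi,\cdot)=\bR$, which proves (2).

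If $\bI(L)<\bI(0)$, we claim that $\Lambda^h(\phi,-1)>\bR(-1)$. This is clear for $\lambda=0$. For $\lambda>0$, choose $\mu_0$ with $\bR(-1)<\mu_0<-\bI(L)$. Then
\[
\bR_\lambda(-1)\ge\min\{\mu_0,\ \bR(-1)+\lambda^{-1}p(1,\mu_0-\bar\phi)\}>\bR(-1).
\]
This proves (3). \qed

\subsection{Proof of Corollary \ref{cor}}
For $w\in A^k$, the ratio $\rho([w])/\rho([w_2^k])$ is an average of $g$ over $[w]$. Together with \eqref{gibbs}, this gives, uniformly in $x$,
\[
\hat D_k/k=-\hat H_k/k-\pi_x(\phi)+o(1),\qquad\hat\Delta_k=-\hat h_k-\pi_x(\phi)+o(1).
\]
Contract the LDP of Theorem \ref{thm3} by the affine map $(\nu,u)\mapsto-u-\nu(\phi)$. The resulting rate function is convex, and \eqref{scgf} gives its Legendre transform. \qed

\section{Proofs of the lemmas}\label{app}

\subsection{Proof of Lemma \ref{split}}
Choose one of the $N$ letters uniformly. Let $X$ be its value, $C$ its stack and $\xi$ its class. Then $\sH(\omega)=NH(X|C)$ and $\sH(\omega')+\sH(\omega'')=NH(X|C,\xi)$. Now use $0\le H(X|C)-H(X|C,\xi)\le H(\xi)$ and $\sH(\omega'')\le LN''$. \qed

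\subsection{Proof of Lemma \ref{few}}
List the nonempty $W^c$-stacks of $x$ in order of first use, without their contexts, and pad the list with empty stacks to length $D$. Within $\mathcal X$, this list determines $x$. Indeed, starting from $c_1$, we can rebuild $x$ from left to right, opening the next stack of the list whenever a new context is met outside $W$.

At most $e^{\sH(\omega)}$ words have the same letter counts as a given stack $\omega$. So the sum in \eqref{kraft} is at most the number of possible arrays of letter counts, which is at most $\binom{n+qD}{n}=e^{o(n)}$.

The map $x\mapsto x_{W^c}$ is also injective on $\mathcal X$. For $\tau<1$, H\"older's inequality bounds the sum in \eqref{holder} by
\[
\Big(\sum_{y\in A^{|W^c|}}e^{S\psi(y)/(1-\tau)}\Big)^{1-\tau}\Big(\sum_{x\in\mathcal X}e^{-\sH_{W^c}(x)}\Big)^\tau,
\]
and we apply \eqref{press} and \eqref{kraft}. For $\tau\ge1$, use $S\psi(y)\le|y|\max_\nu\nu(\psi)$ and \eqref{kraft}. \qed

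\subsection{Proof of Lemma \ref{lists}}
We may assume $m\ge1$. Frequent lists have at most $(q^\kappa+1)^{n/k^2}2^m=e^{o(n)}$ different empirical distributions $\alpha$, and each arises from at most $e^{mH(\alpha)}$ lists. Let $\nu\in\Ms$ be obtained by concatenating independent blocks of law $\alpha$ and shifting uniformly over one period. Then
\[
h(\nu)=H(\alpha)/\kappa\le\min\{L,(\log n)/\kappa\}=\theta+o(1),\qquad
S\psi(\bw)=m\kappa\,\nu(\psi)+o(n).
\]
The lists with distribution $\alpha$ thus contribute at most $e^{m\kappa[\nu(\psi)+(1+t)h(\nu)]+o(n)}$. Taking $u=\min(h(\nu),\theta)$ in the definition of $R_\theta$ gives \eqref{freq}.

For a rare list,
\[
mH(\alpha_\bw)\ge m\log n-m\log(nk^2/m)\ge m\kappa\theta-o(n),
\]
because $m\log(nk^2/m)\le(n/\kappa)\log(\kappa k^2)$. Fix $\beta\ge0$ and let $\psi'=\psi/(1+\beta)$. By \eqref{jensen}, $S\psi'(\bw)\le m\kappa(P(\psi')-\theta)+o(n)$. Therefore
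\[
\sum_{\bw\ \mathrm{rare}}e^{S\psi(\bw)}\le e^{\beta m\kappa(P(\psi')-\theta)+o(n)}\sum_{\text{all }\bw}e^{S\psi'(\bw)}
=e^{m\kappa(R(\psi,\beta)-\beta\theta)+o(n)}.
\]
Now \eqref{rare} follows from \eqref{mm1}. \qed

\subsection{Proof of Lemma \ref{carry}}
Each word of $\bw$ occurs at least $k^2$ times in $x$, so $\bw$ is frequent. Put $j=k-\kappa$. Let $U$ be uniform on $[1,n]$, and let $X=x_{U-\kappa+1}^U$ and $X'=x_{U+1}^{U+j}$. By monotonicity of the conditional entropies,
\[
j\hat h_k\le\hat H_k-\hat H_\kappa=H(X'|X).
\]
Set $\xi=l$ if $U$ is the $l$th position of a window. Outside the windows, set $\xi=0$ if $U\ge\kappa$ and $\xi=-1$ otherwise. Then $H(X'|X)\le\log(\kappa+2)+H(X'|X,\xi)$. We bound the contribution of each value of $\xi$ to the last term.

The value $-1$ contributes at most $\kappa jL/n$. On $\{\xi=0\}$ the block $X$ occurs fewer than $k^2$ times in $x$, so it has fewer than $k^2$ continuations. This contributes at most $2\log k$.

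Each value $l\ge1$ has probability $m/n$, and given $\xi=l$ the window containing $U$ is uniform. Let $F$ be a word of law $\alpha_\bw$. For $l\le\kappa-j$, the block $X$ ends with the first $l$ letters of the window, and $X'$ consists of the next $j$. Hence
\[
H(X'|X,\xi=l)\le H(F_1^{l+j})-H(F_1^l).
\]
The sum of the right side over these $l$ telescopes to at most $jH(\alpha_\bw)$. For each of the remaining $j$ values of $l$ we use the bound $jL$. Altogether,
\[
\hat h_k\le\frac mnH(\alpha_\bw)+\frac mn\,jL+\frac{\kappa L}n+O\Big(\frac{\log k}j\Big).
\]
The last three terms tend to $0$, since $m\le n/\kappa$. \qed

\subsection{Proof of Lemma \ref{markov}}
(a) Choose $h(\nu)<\gamma<\theta$ and let $V=\{c\in A^{k-1}:\nu([c])\ge e^{-k\gamma}\}$. Then $|V|\le e^{k\gamma}=o(n)$, and $\nu(V)\to1$ by the Shannon--McMillan theorem. So, for a suitable $\delta_n\to0$, the set $W$ of positions with context outside $V$ has size at most $\delta_nn$ with probability tending to $1$.

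Sum \eqref{kraft} over these sets $W$, the letters in $W$ and the context $c_1$. It follows that at most $e^{Nu+o(n)}$ words satisfy both $|W|\le\delta_nn$ and $\hat h_k\le u$. For $u<h(\nu)$ their total probability tends to $0$. In the other direction, $\hat h_k\le\hat H_k/k\le\hat H_r/r$ for each fixed $r$. We conclude by the ergodic theorem, letting $r\to\infty$.

(b) We may ignore the first $k-1$ positions. Let $\vartheta<1$ be the largest transition probability. Two given positions have the same context with probability at most $\vartheta^{k-1}$, since each letter of the later context is then prescribed by earlier letters. Pairs at distance less than $k$ therefore give at most $nk\vartheta^{k-1}=o(n)$ coincidences on average. If $\nu=\rho_0$ and $\lambda=0$, all pairs together give at most $n^2q^{1-k}=o(n)$.

If $h(\nu)>\theta$, choose $\theta<\gamma<h(\nu)$. All but $o(n)$ positions have a context $c$ with $\nu([c])\le e^{-k\gamma}$. By positivity, the conditional probability of a block given the past is at most a constant times its probability. So the expected number of pairs at distance at least $k$ sharing such a context is $O(n^2e^{-k\gamma})=o(n)$.

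In both cases all but $o(n)$ of the contexts, and hence of the $k$-blocks, occur only once. Thus $\hat H_k\sim\log n\sim k\theta$. \qed

\subsection{Proof of Lemma \ref{lemp}}
Grouping stacks by their letter counts gives
\[
\zeta(\tau,\mu)\le\sum_{d\ge0}(d+1)^qe^{d((1-\tau)_+L-\mu)}<\infty,
\qquad1\le Z_r\le\zeta^{rq^r}.
\]
In the butterfly of height $r+s$, levels $0,\dots,r$ split into $q^s$ butterflies of height $r$, indexed by the last $s$ letters of the input. Levels $r,\dots,r+s$ split into $q^r$ butterflies of height $s$, indexed by the first $r$ letters of the output. Dropping the balance condition at level $r$ gives
\begin{equation}\label{submult}
Z_{r+s}\le Z_r^{q^s}Z_s^{q^r}.
\end{equation}
So $q^{-r}\log Z_r$ is subadditive, and the limit exists and is the infimum. Convexity and monotonicity pass to the limit.

Configurations can also be described by particles. Go through the inputs in lexicographic order, and launch from each input, one at a time, as many particles as its stack has letters. At each vertex, a particle removes the first remaining letter of the stack and follows it. By the balance condition and induction on the level, no particle meets an empty stack and all the letters are used. This gives a bijection between configurations and families consisting of one ordered list of outputs for each input.

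For $\mu>L$ it follows that $Z_r\le(1-e^{-r(\mu-L)})^{-q^r}$, so $p=0$. By continuity $p=0$ at $\mu=L$ as well.

For $\mu<L$, let each input independently launch one particle with probability $\ell$, with a uniform output. This random configuration has entropy at least $\ell rq^rL$, and $\E|\omega|=\ell rq^r$. The number $d$ of particles through a vertex is binomial with mean $\ell$. Its stack has $\sH\le Ld(d-1)$, and the mean of this bound is at most $L\ell^2$. By Jensen's inequality $p\ge\ell(L-\mu)-\tau L\ell^2$, which is positive for small $\ell$. \qed

\subsection{Proof of Lemma \ref{tile}}
Rokhlin's lemma for the two-sided uniform Bernoulli shift gives a set $F$ such that $T^{-1}F,\dots,T^{-r}F$ are disjoint with total measure greater than $1-\epsilon$. Approximate $F$ closely by a finite union of cylinders $F'$ and replace it by $F'\setminus\bigcup_{0<i<r}T^{-i}F'$. Both properties persist. After a translation, $F$ depends only on coordinates $1,\dots,l$, for some $l$.

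For $\kappa\ge r+l$, let $\mathcal C$ be the set of words in $A^{\kappa-r}$ whose cylinder lies in $F$. The vertices of level $j$ in the corresponding tiles are exactly the words whose cylinder lies in $T^{-(r-j)}F$, and each occurs once. \qed

\subsection{Proof of Lemma \ref{build}}
We want to assemble independent random configurations into a single word. Their boundary flows do not match, so we allow $s=o(r)$ extra steps between butterflies, in which the flows average out. Below, $o(\cdot)$ refers to $r\to\infty$. By approximation we may assume that $(\ell,\chi,\sigma)$ is a finite convex combination of triples \eqref{triple} coming from points of differentiability.

\smallskip
\emph{Step 1: a law on configurations.} For each of these points $(\tau,\mu)$, take the Gibbs law with weights $e^{-\tau\sH(\omega)-\mu|\omega|}/Z_r$. Its entropy is $\log Z_r+\tau\E\sH(\omega)+\mu\E|\omega|$. Let $\mathbb P_r$ be the corresponding mixture of Gibbs laws. Gradients of convergent convex functions converge wherever the limit is differentiable \cite[Theorem 24.5]{R}, and entropy is concave. So under $\mathbb P_r$,
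\begin{equation}\label{means}
\ell_r:=\frac{\E|\omega|}{rq^r}\to\ell,\qquad
\frac{\E\sH(\omega)}{rq^r}\to\chi,\qquad
\liminf\frac{H(\mathbb P_r)}{rq^r}\ge\sigma.
\end{equation}
Call the number of particles through a vertex its \emph{load}. Identify $A$ with $\mathbb Z/q\mathbb Z$. Translating the inputs and the outputs by fixed words preserves $\mathbb P_r$. Hence the loads of all inputs have the same law, with mean $\ell_r$, and the same is true of the outputs.

\smallskip
\emph{Step 2: large loads are negligible.} We claim that $s=s(r)\to\infty$ can be chosen with $s=o(r)$ so that the load $d$ of an input or an output satisfies
\begin{equation}\label{ui}
\E\big[d\,\one\{d>q^{s/2}\}\big]\to0.
\end{equation}
By a diagonal argument it suffices to prove this for $s=\lceil\delta r\rceil$, with $0<\delta<1$ fixed, under a single Gibbs law.

Choose $\gamma>0$ with $(\tau,\mu-\gamma)\in\mathcal D$. Let $X_M(\omega)$ be the total length of the stacks longer than $M$. Let $Z_r^{(M)}$ be the partition function with the extra factor $e^{\gamma X_M}$. It is finite and satisfies \eqref{submult}. Jensen's inequality gives $\gamma\E X_M\le\log(Z_r^{(M)}/Z_r)$, so for every $r_0$,
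\[
\limsup_{r\to\infty}\frac{\gamma\,\E X_M}{rq^r}\le\frac{\log Z^{(M)}_{r_0}}{r_0q^{r_0}}-p(\tau,\mu).
\]
The right side tends to $0$ when $M\to\infty$, by dominated convergence, and then $r_0\to\infty$. As $X_M$ is nonincreasing in $M$, we get $\E X_M=o(rq^r)$ for $M=q^{s/5}$.

Suppose an input $u$ has load $d_u>q^{s/2}$. At each level $1\le j\le s/5$, its particles occupy at most $q^{s/5}$ vertices. At most $q^{2s/5}\le d_u/2$ of these particles are therefore at vertices of load at most $M$. Hence
\[
X_M\ge\tfrac12\lfloor s/5\rfloor\sum_ud_u\one\{d_u>q^{s/2}\}.
\]
Taking expectations gives \eqref{ui} for inputs. For outputs, use the levels $r-j$ in the same way.

Let $K\ge0$ be a multiple of $q$ with $|K-\ell q^s|\le q$. If $d^*$ is a sum of $q^s$ independent copies of $d$, truncation at $q^{s/2}$ gives
\begin{equation}\label{lln}
\E|d^*-K|\le2q^s\,\E\big[d\,\one\{d>q^{s/2}\}\big]+(q^{3s/2}\ell_r)^{1/2}+|\ell_rq^s-K|=o(q^s).
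\end{equation}

\smallskip
\emph{Step 3: making the boundary loads constant.} Put $\bar r=r+s$ and $G=q^{r+2s}$. Take independent configurations $\omega^{a,b}$ of law $\mathbb P_r$, for $a,b\in A^s$. Regard a particle of $\omega^{a,b}$ with input $u$ and output $v$ as a particle of the butterfly of height $\bar r$, with input $ua$ and output $bv$. List all these particles by input, then by $b$, then by order of launching. This list determines all the $\omega^{a,b}$.

The load of the input $ua$ is a sum over $b$ of $q^s$ independent loads, and that of the output $bv$ is a similar sum over $a$. By a fixed rule, delete particles from overloaded inputs and outputs until all these loads are at most $K$. The number $\Delta$ of deleted particles satisfies $\E\Delta=o(G)$ by \eqref{lln}. Then insert dummy particles until all inputs and outputs have load exactly $K$, keeping the list sorted by input. This is possible because every input is joined to every output. Call the resulting list $\Xi$. It has $Kq^{\bar r}=O(G)$ entries, and we do not mark which of them are dummies.

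Let $\Gamma$ be the number of original particles that are kept. Let $\sH^\circ$ be the total value of $\sH$ on the stacks of the $\omega^{a,b}$, after the letters used by deleted particles have been removed. Then
\begin{equation}\label{tilemeans}
\E\Gamma=(\ell+o(1))G,\qquad\E\sH^\circ=(\chi+o(1))rG,\qquad H(\Xi)\ge(\sigma-o(1))rG.
\end{equation}
The first relation follows from \eqref{means}. The second follows from \eqref{means}, Lemma \ref{split} and the concavity of $(N,N'')\mapsto N\eta(N''/N)$. For the third, note that the original list can be recovered from $\Xi$ by a sequence of instructions ``keep'', ``drop'', ``insert this particle'' and ``stop''. This is a prefix code of mean length $O(Kq^{\bar r}+1+\bar r\,\E\Delta)=o(rG)$. So $H(\Xi)\ge q^{2s}H(\mathbb P_r)-o(rG)$.

\smallskip
\emph{Step 4: forming one word.} Fix a large $r$ and let $k$ be much larger. Put $\kappa=k-1-s$. By Lemma \ref{tile}, choose a set $\mathcal C$ of tiles of height $\bar r$ covering a fraction at least $1-1/r$ of $A^\kappa$. Then
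\begin{equation}\label{count}
|\mathcal C|\,rG=(1+o(1))q^{k-1}.
\end{equation}
Perform Step 3 independently for each $w\in\mathcal C$, obtaining $\Xi^w$, $\Gamma^w$ and $\sH^{\circ,w}$.

We attach queues of words to the vertices of $A^\kappa$. An input of the tile of $w$ receives the ordered list of the $K$ outputs, in $A^{\bar r}$, that $\Xi^w$ assigns to it. A vertex outside all tiles receives $K/q$ copies of each letter, in a fixed order. The vertices of levels $1,\dots,\bar r-1$ of the tiles, which we call interior, receive nothing. The queues contain $Kq^\kappa$ letters in all. While a word is being written, the current vertex consists of its last $\kappa$ letters. A \emph{move} removes the first entry of the queue at the current vertex and appends it to the word.

No move ends at an interior vertex, and exactly $K$ of the available moves end at each other vertex $z$. Indeed, either $z$ is an output of a unique tile and receives $K$ particles, or all its $q$ predecessors lie outside the tiles and each sends it $K/q$ moves.

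Fix a Hamiltonian cycle of the de Bruijn graph on $A^\kappa$ and write down its first vertex. Make a move whenever the current queue is nonempty. Otherwise append the letter leading to the next vertex of the cycle. Stop when the cycle has been completed. Since the numbers of incoming and outgoing moves agree at every vertex, each run of moves ends where it began. So every queue is emptied, and we obtain a word $y$ of length
\[
n'=\kappa+(K+1)q^\kappa=(\ell+o(1))q^{k-1}.
\]
This word determines $(\Xi^w)_{w\in\mathcal C}$. Indeed, reading it from left to right, we always know whether the current queue is empty and how long its entries are.

\smallskip
\emph{Step 5: conclusion.} Let $B$ consist of the last $r$ positions written by each kept original particle. When the particle $(ua,bv)$ of the tile of $w$ writes $v_{j+1}$, where $0\le j<r$, its context of length $k-1$ is
\[
u_{j+1}^r\,a\,w\,b\,v_1^j.
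\]
The last $\kappa$ letters of this context form a vertex of level $s+j$ in the tile of $w$. Since the tile vertices are distinct, the context determines $w$ and $j$. It then determines $a$, $b$ and the vertex $(j,u_{j+1}^rv_1^j)$ of $\omega^{a,b}$. Consequently
\[
|B|=r\sum_{w\in\mathcal C}\Gamma^w,\qquad\sH_B(y)=\sum_{w\in\mathcal C}\sH^{\circ,w},
\]
and no context is used more than $M=Kq^{\bar r}$ times in $B$.

Now let $k\to\infty$ with $r$ fixed, so that $|\mathcal C|\to\infty$. By the law of large numbers, with probability at least $1/2$ the averages over $w$ of $\Gamma^w$, of $\sH^{\circ,w}$ and of the negative log-probability of $\Xi^w$ are all within $1$ of their means. Let $\mathcal Y$ be the set of words produced on this event. Then $|\mathcal Y|\ge\frac12e^{|\mathcal C|(H(\Xi)-1)}$. By \eqref{tilemeans} and \eqref{count}, all the required estimates hold if $r$ was chosen large enough. \qed

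\begin{thebibliography}{99}

\bibitem{AB} T. van Aardenne-Ehrenfest and N. G. de Bruijn, \emph{Circuits and trees in oriented linear graphs}, Simon Stevin {\bf 28} (1951), 203--217.

\bibitem{CG} J.-R. Chazottes and D. Gabrielli, \emph{Large deviations for empirical entropies of $g$-measures}, Nonlinearity {\bf 18} (2005), 2545--2563; arXiv:math/0406083.

\bibitem{CM} J.-R. Chazottes and C. Maldonado, \emph{Concentration bounds for entropy estimation of one-dimensional Gibbs measures}, arXiv:1102.1816.

\bibitem{CR} N. Cuneo and R. Raqu\'epas, \emph{Large deviations of return times and related entropy estimators on shift spaces}, arXiv:2306.05277.

\bibitem{D} \L. D\k{e}bowski, \emph{Consistency of the plug-in estimator of the entropy rate for ergodic processes}, arXiv:1601.06014.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

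\bibitem{GGG} D. Gabrielli, A. Galves and D. Guiol, \emph{Fluctuations of the empirical entropies of a chain of infinite order}, Math. Phys. Electron. J. {\bf 9} (2003).

\bibitem{GLN} R. Grigorchuk, P.-H. Leemann and T. Nagnibeda, \emph{Lamplighter groups, de Bruijn graphs, spider-web graphs and their spectra}, arXiv:1502.06722.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{How sampling reveals a process}, Ann. Probab. {\bf 18} (1990), 905--930.

\bibitem{R} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{SF} J. O. Santana and R. F. Ferreira, \emph{Concentration of empirical entropy and transfer entropy for non-regular chains with unbounded memory}, arXiv:2609.32713.

\bibitem{S} P. C. Shields, \emph{The Ergodic Theory of Discrete Sample Paths}, American Mathematical Society, 1996.

\bibitem{Si} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. {\bf 8} (1958), 171--176.

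\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
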